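\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\br#1{\langle#1\rangle}
\def\qb#1#2{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\Z{\mathbb Z}
\def\s{\operatorname{s}}

\begin{document}

\title[$q$-analogues of Di Francesco's determinant]
{$q$-analogues of Di Francesco's determinant, and a hook-content formula
for domino tilings of Aztec triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco's determinant counts twenty-vertex configurations and domino
tilings of the Aztec triangle. Koutschan, Krattenthaler and Schlosser
evaluated it, embedded it in one-parameter families, and asked for
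$q$-analogues. We find and prove $q$-analogues of Di Francesco's determinant
and of both families that generalize or accompany it. We show that
there is a matching $q$-enumeration of domino tilings: for explicit local
weights, the generating function of every generalized Aztec triangle of
staircase shape is given by a hook-content formula. We also obtain a
trigonometric deformation of the family in which $2^i$ is replaced by $4^i$.
The proofs use no computer calculations, and they contain new short proofs of
the original evaluations.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DF}, continuing joint work with Guitter \cite{DFG}, Di Francesco
showed that the twenty-vertex configurations on a certain quadrangle are as
many as the domino tilings of the ``Aztec triangle''. He expressed this number
by a determinant and conjectured its value:\footnote{Binomial coefficients are
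polynomials in their upper parameter. With this convention, the number of
tilings is one half of the determinant.}
\begin{equation}\label{eq:DF}
\det_{0\le i,j\le n-1}\left(2^i\binom{i+2j+1}{2j+1}-\binom{i-1}{2j+1}\right)
=2\prod_{j=0}^{n-1}\frac{2^j\,(4j+2)!}{(n+2j+1)!}.
\end{equation}
A proof by computer algebra appears in the article \cite{KKS} of Koutschan,
Krattenthaler and Schlosser. The same article gives product formulas for
\begin{equation}\label{eq:KKS}
\det_{0\le i,j\le n-1}\left(l^i\binom{x+i+2j+\ep}{2j+\ep}
+\binom{x-i+2j+\ep}{2j+\ep}\right),
\end{equation}
with $x$ an indeterminate, in the three cases $(l,\ep)=(2,1)$, $(2,0)$ and
$(4,1)$; see \cite[Ths.~6, 8 and 15]{KKS}. The first two are deduced from the
enumeration of domino tilings of generalized Aztec triangles by Corteel, Huang
and Krattenthaler \cite{CHK}, and the third is proved by computer.

Since then, Byun and Ciucu \cite{BC} have found a combinatorial proof of the
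formula for the Aztec triangle. Chen, Chern and Yoshida \cite{CCY} have
interpreted determinants such as \eqref{eq:KKS} by tilings with constant domino
weights, and Yoshida \cite{Yo} has connected the twenty-vertex model with the
arrowed Gelfand--Tsetlin patterns of Fischer and Schreier-Aigner \cite{FSA}.

One question from \cite[Sec.~11]{KKS} is not touched by these works: do
the evaluations have $q$-analogues? In \cite{KKS} one is given only for a much
simpler determinant, which has $j$ in place of $2j$. As far as we know, no
$q$-analogue of \eqref{eq:DF} has been found, either as a determinant
evaluation or as a weighted enumeration of tilings. We provide both.

We write
$$
[a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad \br a=q^a+q^{-a},
$$
so that $[a]\to a$ and $\br a\to2$ as $q\to1$. For $p\ge0$ we put
$[a]_p=[a][a+1]\cdots[a+p-1]$ and $[p]!=[1]_p$, and we define $\br a_p$ and
$\br p!$ in the same way. The $q$-binomial coefficient $\qb ak$ is
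$[a-k+1]_k/[k]!$ for $k\ge0$, and $0$ for $k<0$. With
$\pi_i=\br1\br3\cdots\br{2i-1}$, our matrix entries are
\begin{equation}\label{eq:A}
A_i^x(k)=\br{x+k+2-i}_i\,\qb{x+i+k}{k}
+\frac{\pi_i}{\br{x+k+2}_i}\,\qb{x-i+k}{k}.
\end{equation}
At $q=1$ this is $2^i\binom{x+i+k}k+\binom{x-i+k}k$. Note that the deformation
of $2^i$ depends on the column, and that the second term acquires a factor
which is invisible at $q=1$.

\begin{theorem}\label{thm:det}
Let $q^x$ be an indeterminate and $\ep\in\{0,1\}$. For all $n\ge1$, we have
\begin{multline}\label{eq:main}
\det_{0\le i,j\le n-1}\big(A_i^x(2j+\ep)\big)\\
=2\prod_{j=0}^{n-1}
\frac{[x+2j+1]_{2j+2\ep}}{[1][3]\cdots[2j+2\ep-1]\,[x+n+j+1]_{j+\ep}}\cdot
\frac{\br{2x+2j+\ep+2}_{2j}}{\br{x+2j+\ep+2}_{n-1}}.
\end{multline}
\end{theorem}

At $q=1$, the duplication formula for the gamma function turns the right-hand
side into the products of \cite[Ths.~6 and 8]{KKS}. For $x=0$ and $\ep=1$ we get
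the following $q$-analogue of \eqref{eq:DF}. Here $\{p\}!$ denotes $[p]!$ with
$q$ replaced by $q^2$.

\begin{corollary}\label{cor:DF}
For all $n\ge1$, we have
\begin{multline*}
\det_{0\le i,j\le n-1}\left(\br{2j+3-i}_i\qb{i+2j+1}{2j+1}
-\frac{\pi_i}{\br{2j+3}_i}\qb{i-1}{2j+1}\right)\\
=2\prod_{j=0}^{n-1}\frac{\br j!\,\{4j+2\}!}{\{n+2j+1\}!}.
\end{multline*}
\end{corollary}

The deformation has a combinatorial meaning. For $0\le\ell\le n$ let
\begin{equation}\label{eq:S}
S(n,\ell)=\{0,1,\dots,n-\ell-1\}\cup\{n-\ell+1,n-\ell+3,\dots,n+\ell-1\}.
\end{equation}
We label the cells of the square grid by $(t,s)\in\Z^2$, with $t$ increasing to
the right and $s$ upwards. For $\ep\in\{0,1\}$, take all cells with
$$
0\le t\le s\le t+2n-1+\ep,\qquad s+t\le 2(n+\ell-1)+\ep .
$$
If $\ep=0$, remove the cells $(k,k)$ with $k\in S(n,\ell)$. If $\ep=1$, remove
those with $k\notin S(n,\ell)$. Call the resulting region
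$\mathcal A_\ep(n,\ell)$. Up to a symmetry of the grid, these are the two types
of generalized Aztec triangles of \cite{CHK} for the staircase partition
$(\ell,\ell-1,\dots,1)$, and $\mathcal A_0(n,n)$ is Di Francesco's Aztec
triangle.

Colour the cell $(t,s)$ black if $s+t\equiv\ep \pmod 2$, and white otherwise.
A domino with black cell $(t,s)$ gets the weight
\begin{equation}\label{eq:weights}
\begin{cases}
\br{2t+3},&\text{if its white cell is }(t+1,s),\\
\br{2s+3},&\text{if its white cell is }(t,s+1),\\
1,&\text{otherwise.}
\end{cases}
\end{equation}
The weight of a tiling is the product of the weights of its dominoes, and
$Z_\ep(n,\ell)$ is the sum of the weights of all tilings of
$\mathcal A_\ep(n,\ell)$.

\begin{theorem}\label{thm:til}
Let $0\le\ell\le n$, $\ep\in\{0,1\}$ and $y=2n+\ep$. Then
\begin{equation}\label{eq:hook}
Z_\ep(n,\ell)=\prod_{u\in(\ell,\ell-1,\dots,1)}
\frac{[y+2c(u)-1]\,[2y+4c(u)]\,\br{y+2c(u)+1}}{[h(u)]\,[2y+2c(u)]},
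\end{equation}
where $c(u)$ and $h(u)$ are the content and the hook length of the box $u$. In
particular, for the Aztec triangle,
\begin{equation}\label{eq:AT}
Z_0(n,n)=\prod_{j=0}^{n-1}\br{4j+3}\,\br{2j}!\,\frac{\{4j+2\}!}{\{n+2j+1\}!}.
\end{equation}
\end{theorem}

For example, $\mathcal A_0(2,2)$ has four tilings, and
$$
Z_0(2,2)=\br3\br7\big(\br3+\br5+\br7+\br9\big)=\br1\br2\br3\br6\br7 .
$$
Every tiling has $\binom{\ell+1}2$ dominoes of the first two kinds in
\eqref{eq:weights}. Hence, at $q=1$, \eqref{eq:hook} is $2^{\binom{\ell+1}2}$
times the number of tilings, which was determined in \cite{CHK}.

Position-dependent weights of this form are familiar for lozenge tilings from
the work of Schlosser \cite{Sch} and of Borodin, Gorin and Rains \cite{BGR}. We
were led to \eqref{eq:A} and \eqref{eq:weights} by specializing Rosengren's
description \cite{Ro} of $q$-Racah polynomials as connection coefficients. None
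of this is needed in the proofs.

The next section explains our method, which compares two difference operators
having the same image. The operators are constructed in
Section~\ref{sec:cont}. Theorems~\ref{thm:det} and~\ref{thm:til} are proved in
Sections~\ref{sec:det} and~\ref{sec:til}. In Section~\ref{sec:var} the same
method gives a $q$-analogue of the remaining case $l=4$ of \eqref{eq:KKS}; see
Theorem~\ref{thm:four}. There the passage to $q=1$ is a confluent limit, and
not an entrywise one. We have no $q$-analogues of the evaluations in \cite{KKS}
that involve $3j$ or $4j$. This and other problems are collected in
Section~\ref{sec:open}.

\section{The comparison principle}\label{sec:comp}

All our identities are rational in $q$. In Sections~\ref{sec:comp}--\ref{sec:til}
we may therefore assume that $q$ is real and greater than~$1$. We use
$$
[a]\br b=[a+b]+[a-b],\qquad \br a\br b=\br{a+b}+\br{a-b}
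$$
without further mention. If $b<a-1$, a product $\prod_{m=a}^b$ is the reciprocal
of $\prod_{m=b+1}^{a-1}$. Accordingly, $\pi_{i+1}=\br{2i+1}\pi_i$ and
$\pi_{-i}=1/\pi_i$ for all $i\in\Z$.

Let $S=S(n,\ell)=\{k_0<\dots<k_{n-1}\}$, and let $\la=(\ell,\ell-1,\dots,1)$,
padded with zeros, so that $k_j=j+\la_{n-j}$. For a nowhere vanishing function
$f$ we abbreviate
\begin{equation}\label{eq:fS}
f(S)=\prod_{j=0}^{n-1}\frac{f(k_j)}{f(j)}
=\prod_{u\in\la}\frac{f(n+c(u))}{f(n+c(u)-1)}.
\end{equation}
By \cite[Ch.~I, Sec.~1, Ex.~1]{Mac},
\begin{equation}\label{eq:hooks}
\frac{\prod_{i<j}[k_j-k_i]}{\prod_j[k_j]!}=\prod_{u\in\la}\frac1{[h(u)]}.
\end{equation}
Two properties of $S$ are visible from \eqref{eq:S}. First, if $k\in S$ and
$k\ge2$, then $k-2\in S$. Second, $S$ contains exactly one element of each pair
$\{k,2n-1-k\}$ with $0\le k\le n-1$, and no other element. The latter gives
\begin{equation}\label{eq:refl}
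f(S)=1\qquad\text{whenever }f(k)=f(2n-1-k).
\end{equation}

By a \emph{sequence} we mean a function on $\Z$ that vanishes at negative
integers. A space $V$ of sequences with basis $F_0,\dots,F_{n-1}$ is
\emph{regular} if $\det(F_i(j))_{0\le i,j\le n-1}\ne0$. In that case
$$
\Delta(V;S)=\frac{\det_{0\le i,j\le n-1}(F_i(k_j))}{\det_{0\le i,j\le n-1}(F_i(j))}
$$
does not depend on the basis. An operator $L$ on sequences has \emph{step two}
if it has the form $(LF)(k)=\sum_{p\ge0}L_p(k)F(k-2p)$. We call $L_0$ its
\emph{diagonal}.

\begin{lemma}\label{lem:comp}
Let $L$ and $L'$ be operators of step two whose diagonals do not vanish for
$k\ge0$. Let $V$ and $V'$ be regular spaces of dimension $n$ such that $LV$ and
$L'V'$ lie in a common space of dimension at most $n$. Then
$$
\Delta(V;S)\,L_0(S)=\Delta(V';S)\,L'_0(S).
$$
\end{lemma}

\begin{proof}
Both operators are injective, so $LV=L'V'$. By the first property of $S$, the
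values of $LF$ on $S$ arise from those of $F$ on $S$ by a triangular matrix
with diagonal entries $L_0(k_j)$. The same holds for the set $\{0,\dots,n-1\}$.
Hence $LV$ is regular, and both sides equal $\Delta(LV;S)$.
\end{proof}

We shall take for $V$ and $V'$ the row spaces of our matrix for two consecutive
values of $x$. The point of the lemma is that the matrices of $L$ and $L'$ on
these spaces never have to be computed.

\section{Contiguous relations}\label{sec:cont}

In this section $x$ and $i$ are integers. We define sequences by
\begin{equation}\label{eq:B}
B_i^x(k)=\qb{x+i+k}{k}\prod_{m=x+k+2-i}^{2x+k+1}\br m,
\qquad b_i^x=B_i^x+\pi_iB_{-i}^x .
\end{equation}
For $i,k\ge0$ we then have
\begin{equation}\label{eq:gauge}
b_i^x(k)=\gamma_x(k)A_i^x(k),\qquad\text{where }
\gamma_x(k)=\prod_{m=x+k+2}^{2x+k+1}\br m .
\end{equation}
With $K=x+k+1$, we introduce three operators,
\begin{align*}
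(H_x^\pm F)(k)&=\frac{q^{\pm(2K-x)}F(k)+q^{\mp(2K+x)}F(k-2)}{\br{2K}},\\
(T_xF)(k)&=\frac{F(k-1)-F(k-3)}{\br{2K}}.
\end{align*}

\begin{lemma}\label{lem:cont}
For all integers $x$ and $i$, we have
\begin{align}
H_x^\pm B_i^{x+1}&=q^{\pm(x+2i+2)}B_{i+1}^x-\br1q^{\pm3i}B_i^x
+\br{2i-1}q^{\mp(x-2i+2)}B_{i-1}^x,\label{eq:H}\\
T_xB_i^{x+2}&=\br{x+i+2}B_{i+1}^x-\big(\br{2x+3}+\br1\br{2i}\big)B_i^x\notag\\
&\kern4cm+\br{2i-1}\br{x-i+2}B_{i-1}^x.\label{eq:T}
\end{align}
\end{lemma}

\begin{proof}
Fix $i$ and $k\ge0$. After division by $\gamma_x(k)$, all terms are rational
functions of $q^x$ without poles at integral $x$. So we may assume that
$X:=x+i\ge1$. Put
\begin{gather*}
\xi=[2K],\qquad G_+=[K+i-1][K+i],\qquad G_-=\br{K-i}\br{K-i+1},\\
P=[K+i-1]\br{K-i+1}=\xi+[2i-2],\qquad P'=[K+i]\br{K-i}=\xi+[2i],\\
Y=\frac{[X+k-1]!}{[k]!\,[X+1]!}\prod_{m=K+2-i}^{K+x}\br m .
\end{gather*}
Directly from \eqref{eq:B}, and from $[k]\br{K+x+1}=\xi-[2x+2]$, we get
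\begin{gather*}
B_{i-1}^x(k)=Y[X][X+1],\qquad B_i^x(k)=Y[X+1]P,\qquad B_{i+1}^x(k)=YPP',\\
B_i^{x+1}(k)=Y\br{K+x+1}\br{K+x+2}G_+,\\
B_i^{x+1}(k-2)=Y[K-x-1][K-x-2]G_-,\\
[X+2]B_i^{x+2}(k-1)=Y(\xi-[2x+2])\br{K+x+2}\br{K+x+3}G_+,\\
[X+2]B_i^{x+2}(k-3)=Y(\xi-[2x+2])[K-x-2][K-x-3]G_-.
\end{gather*}
Now regard $z=q^{2K}$ as a variable. The substitution $z\mapsto-1/z$ sends the
product $[K+a][K+b]\br{K+c}\br{K+d}$ to $\br{K-a}\br{K-b}[K-c][K-d]$. A Laurent
polynomial in $z$ that changes sign under this substitution is $\br{2K}$ times
a polynomial in~$\xi$. It follows that
\begin{align*}
N_1&=\frac{q^{2K-x}\br{K+x+1}\br{K+x+2}G_++q^{-2K-x}[K-x-1][K-x-2]G_-}{\br{2K}},\\
N_2&=\frac{\br{K+x+2}\br{K+x+3}G_+-[K-x-2][K-x-3]G_-}{\br{2K}}
\end{align*}
are polynomials in $\xi$, of degrees at most $2$ and $1$.

For the upper signs, \eqref{eq:H} asserts that
$$
N_1=q^{x+2i+2}PP'-\br1q^{3i}[X+1]P+\br{2i-1}q^{2i-x-2}[X][X+1].
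$$
Letting $z\to\infty$, we see that the coefficients of $\xi^2$ agree. At $K=1-i$
we have $G_+=P=0$, and both sides equal the last term. At $K=-i$ we have
$G_+=P'=0$ and $P=-\br{2i-1}$, and the assertion becomes
$$
q^{2i-x}[X+2]=\br1q^{3i}+q^{2i-x-2}[X],
$$
which is true. This proves \eqref{eq:H} for the upper signs. The lower signs
follow on replacing $q$ by $1/q$.

The leading coefficient of $N_2$ is $[2X+4]$, and its value at $K=1-i$ is
$-[X+1][X+2]\br{2i-1}$. Hence
$$
N_2/[X+2]=\br{X+2}P-[X+1]\br{2i-1}.
$$
We multiply this by
$$
\xi-[2x+2]=P'-[X+1]\br{x-i+1}=P-[X]\br{x-i+2},
$$
using the first expression for the first term and the second expression for the
second term. Since $\br{X+2}\br{x-i+1}+\br{2i-1}=\br{2x+3}+\br1\br{2i}$, the
result is \eqref{eq:T}.
\end{proof}

These relations have a symmetry, which is the reason for the factor $\pi_i$ in
\eqref{eq:A}. Regard the $B_i^x$ for a moment as independent symbols, let
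$H_x^\pm$ and $T_x$ act on them by \eqref{eq:H} and \eqref{eq:T}, and define an
involution by $\sigma B_i^x=\pi_iB_{-i}^x$. Comparing coefficients, with the
help of $\pi_{i+1}=\br{2i+1}\pi_i$, we find
\begin{equation}\label{eq:sigma}
\sigma H_x^+=H_x^-\sigma,\qquad \sigma T_x=T_x\sigma .
\end{equation}
Every linear relation obtained in this formal way holds for the actual
sequences, by Lemma~\ref{lem:cont}.

Let $V_n^x$ be the span of $b_0^x,\dots,b_{n-1}^x$. It consists of the
$\sigma$-invariant combinations of the $B_i^x$ with $|i|\le n-1$. Let $W_n^x$ be
the span of the $n$ sequences $B_i^x-\pi_iB_{-i}^x$, $1\le i\le n$. It consists
of the $\sigma$-anti-invariant combinations of the $B_i^x$ with $|i|\le n$.
Finally, let
\begin{equation}\label{eq:g}
g_r^x=T_xT_{x+2}\cdots T_{x+2r-2}\,B_0^{x+2r}\qquad(r\ge0).
\end{equation}

\begin{lemma}\label{lem:g}
The sequences $g_0^x,\dots,g_{n-1}^x$ form a basis of $V_n^x$, and $g_r^x(k)=0$
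for $k<r$. The space $V_n^x$ is regular, and
\begin{equation}\label{eq:cons}
\det_{0\le i,j\le n-1}\big(b_i^x(j)\big)
=2\prod_{r=0}^{n-1}\bigg(\gamma_{x+2r}(0)\prod_{m=x+r+1}^{x+2r}\frac1{\br m\br{2m}}\bigg).
\end{equation}
\end{lemma}

\begin{proof}
We have $g_0^x=\frac12b_0^x$. For $r\ge1$, \eqref{eq:T} and \eqref{eq:sigma}
show that $g_r^x$ equals $\br{x+r+1}_r\,b_r^x$ plus a combination of
$b_0^x,\dots,b_{r-1}^x$. By the definition of $T_x$, we have $g_r^x(k)=0$ for
$k<r$, and $g_r^x(r)=\gamma_{x+2r}(0)/\prod_{m=x+r+1}^{x+2r}\br{2m}$. All claims
follow.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

Both Theorem~\ref{thm:det} and Theorem~\ref{thm:til} will be derived from the
following evaluation.

\begin{prop}\label{prop:main}
For all integers $x\ge-1$ and $0\le\ell\le n$, we have
\begin{equation}\label{eq:Delta}
\Delta\big(V_n^x;S(n,\ell)\big)=\prod_{u\in\la}
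\frac{[x+2m-1]\,[x+2m]\,\br{2x+2m}}{[h(u)]\,[2x+2n+2m]},
\end{equation}
where $\la=(\ell,\ell-1,\dots,1)$, and where $m$ stands for $n+c(u)$.
\end{prop}

\begin{proof}
By \eqref{eq:gauge} and \eqref{eq:cons}, the left-hand side is a rational
function of $q^x$ without poles at integral $x$. The right-hand side has no pole
at integral $x\ge-1$. It is therefore enough to treat $x\ge1$. For $x\ge0$ put
$$
E(p)=\br2\br4\cdots\br{2p},\qquad
\psi_x(k)=\frac{[x+2k]!\,E(x+k)}{[x+n+k]!\,\br{x+n+k}!}.
$$
By \eqref{eq:fS}, we have to show that
$\Delta(V_n^x;S)=\psi_x(S)/\prod_{u\in\la}[h(u)]$.

\medskip
{\sc Step 1.} {\it The operator $L=(H_x^+-H_x^-)/(q-q^{-1})$ maps $V_n^{x+1}$
into $W_n^x$.} Indeed, it anticommutes with $\sigma$, and it changes the index
$i$ by at most~$1$. It has step two, with diagonal
$$
L_0(k)=\frac{[x+2k+2]}{\br{2x+2k+2}}.
$$

\medskip
{\sc Step 2.} {\it The operator
$$
L'=\frac{H_x^+H_{x+1}^+-H_x^-H_{x+1}^-}{q-q^{-1}}
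-[2x+4n+3]\,\frac{H_x^+H_{x+1}^--H_x^-H_{x+1}^+}{q-q^{-1}}
$$
maps $V_n^{x+2}$ into $W_n^x$.} It anticommutes with $\sigma$, and it changes
$i$ by at most~$2$. So we only need that $B_{n+1}^x$ does not occur in the
image; then $B_{-n-1}^x$ does not occur either. The term $B_{n+1}^x$ can arise
only from $B_{n-1}^{x+2}$. By \eqref{eq:H}, the operator $H_{x+1}^\pm$
contributes to it the factor $q^{\pm(x+2n+1)}$, and $H_x^\pm$ the factor
$q^{\pm(x+2n+2)}$. The two fractions thus contribute $[2x+4n+3]$ and $1$, and
the total coefficient is zero.

The operator $L'$ has step two, with diagonal
$$
L'_0(k)=\frac{[2x+4k+5]+[2x+4n+3]}{\br{2x+2k+2}\br{2x+2k+4}}
=\frac{[2x+2k+2n+4]\,\br{2k-2n+1}}{\br{2x+2k+2}\br{2x+2k+4}}.
$$

\medskip
{\sc Step 3.} {\it For $x\ge1$, the quotient $\Delta(V_n^x;S)/\psi_x(S)$ does
not depend on $x$.} For $x\ge0$ we have
$$
\frac{L_0(k)}{L_0'(k)}=\frac{\psi_{x+2}(k)}{\psi_{x+1}(k)}\cdot\frac1{\br{2k-2n+1}}.
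$$
The last factor is invariant under $k\mapsto2n-1-k$. Hence Lemma~\ref{lem:comp}
and \eqref{eq:refl} give
$\Delta(V_n^{x+2};S)=\Delta(V_n^{x+1};S)\,\psi_{x+2}(S)/\psi_{x+1}(S)$.

\medskip
{\sc Step 4.} {\it Computation of the constant.} Let $x\to\infty$. For $i\ge1$
the second term in \eqref{eq:A} is negligible compared with the first, and for
$i=0$ the two terms are equal. Moreover, $\gamma_x(k)/\gamma_x(0)\sim q^{kx}$.
Consequently,
$$
b_i^x(k)\sim\alpha_i(x)\,\frac{q^{2kx+k(k+1)/2}}{(q-q^{-1})^k\,[k]!}\,q^{2ik},
$$
where $\alpha_i(x)$ does not depend on $k$. We use the Vandermonde determinant,
the identity $q^{2k}-q^{2k'}=q^{k+k'}(q-q^{-1})[k-k']$, and \eqref{eq:hooks}.
This gives
$$
\Delta(V_n^x;S)\sim\frac{\omega_x(S)}{\prod_{u\in\la}[h(u)]},\qquad\text{where }
\omega_x(k)=\frac{q^{2kx+k(k+1)/2+(n-1)k}}{(q-q^{-1})^k}.
$$
On the other hand, $\psi_x(k)/\psi_x(0)\sim q^{2kx+2k^2+k-2nk}/(q-q^{-1})^k$. So
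$\omega_x(k)\psi_x(0)/\psi_x(k)$ tends to $q^{3k(2n-1-k)/2}$. By
\eqref{eq:refl} once more, $\omega_x(S)/\psi_x(S)$ tends to~$1$. The constant in
Step~3 is therefore $1/\prod_{u\in\la}[h(u)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Both sides of \eqref{eq:main} are rational in $q^x$, so let $x$ be a positive
integer. The $r$-th factor in \eqref{eq:cons} is
$$
\frac{\br{2x+4r+1}!}{\br{x+2r+1}!}\cdot\frac{\br{x+r}!}{\br{x+2r}!}\cdot
\frac{E(x+r)}{E(x+2r)}.
$$
We multiply \eqref{eq:cons} by \eqref{eq:Delta}, and we divide by the factors
$\gamma_x(k_j)=\br{2x+k_j+1}!/\br{x+k_j+1}!$. Because of
$$
\prod_{j=0}^{n-1}\br{x+j}!\,\br{x+n+j}!=\prod_{j=0}^{n-1}\br{x+2j}!\,\br{x+2j+1}!,
$$
we obtain, for every $S=S(n,\ell)$,
\begin{multline}\label{eq:general}
\det_{0\le i,j\le n-1}\big(A_i^x(k_j)\big)
=2\prod_{i<j}[k_j-k_i]\prod_{j=0}^{n-1}
\frac{[x+2k_j]!\,[x+n+j]!}{[k_j]!\,[x+2j]!\,[x+n+k_j]!}\\
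\times\prod_{j=0}^{n-1}
\frac{E(x+k_j)\,\br{2x+4j+1}!\,\br{x+k_j+1}!}
{E(x+2j)\,\br{2x+k_j+1}!\,\br{x+n+k_j}!}.
\end{multline}
For $\ell=n-1+\ep$ we have $k_j=2j+\ep$. Then
$\prod_{i<j}[k_j-k_i]=\prod_j[2][4]\cdots[2j]$, and
$E(x+k_j)\br{2x+4j+1}!/E(x+2j)=\br{2x+4j+1+\ep}!$. With this,
\eqref{eq:general} becomes \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DF}]
Put $x=0$ and $\ep=1$ in \eqref{eq:main}, and note that
$\qb{k-i}k=(-1)^k\qb{i-1}k$. The right-hand side is
$$
2\prod_{j=0}^{n-1}\frac{[n+j]!}{[2j]!\,[1][3]\cdots[2j+1]}\cdot
\frac{[4j+2]!\,\br{4j+2}!}{[n+2j+1]!\,\br{n+2j+1}!}.
$$
Now use $\prod_j[j]!\,[n+j]!=\prod_j[2j]!\,[2j+1]!$, together with
$[2j+1]!=[1][3]\cdots[2j+1]\,[j]!\,\br j!$ and $[p]!\,\br p!=\br1^p\{p\}!$.
\end{proof}

\section{Proof of Theorem \ref{thm:til}}\label{sec:til}

We use the standard translation of domino tilings into non-intersecting paths,
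as in \cite[Sec.~3]{CHK}. In each domino whose white cell is to the right of,
above, or below its black cell, draw a segment from the left side of the black
cell to the right side of the white cell. The left side of the black cell
$(t,s)$ is given the coordinates $(a,b)$ determined by $t=a-b$ and
$s=a+b-\ep$. The segments are then steps with the following weights:
\begin{alignat*}{2}
(a,b)&\to(a+1,b)&\qquad&\text{with weight }\br{2a+2b+3-2\ep},\\
(a,b)&\to(a+1,b-1)&&\text{with weight }\br{2a-2b+3},\\
(a,b)&\to(a,b-1)&&\text{with weight }1.
\end{alignat*}
The tilings of $\mathcal A_\ep(n,\ell)$ correspond bijectively to the families of
non-intersecting paths from the points $(r,r)$, $\ep\le r\le n-1+\ep$, to the
points $(k+\ep,0)$, $k\in S(n,\ell)$. For $\ep=1$, no step may begin on the line
$b=0$. The number of steps of the first two kinds is
$\sum_j(k_j-j)=\binom{\ell+1}2$, as claimed in the introduction.

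Let $P_r(a,b)$ be the generating function of paths from $(r,r)$ to $(a,b)$. By
the Lindstr\"om--Gessel--Viennot theorem \cite{Li,GV},
\begin{equation}\label{eq:LGV}
Z_\ep(n,\ell)=\det_{0\le i,j\le n-1}\big(P_{i+\ep}(k_j+\ep,0)\big).
\end{equation}
Up to normalization, the rows of this matrix are the sequences \eqref{eq:g}.

\begin{lemma}\label{lem:paths}
Let $\Gamma_0(a)=\pi_{a+1}$ and $\Gamma_1(a)=\pi_a\br{2a}$. For $r\ge\ep$ and
$a\ge0$, we have
$$
P_r(a,0)=\frac{\Gamma_\ep(a)\,g_r^{-\ep}(a)}{\Gamma_\ep(r)\,g_r^{-\ep}(r)}.
$$
\end{lemma}

\begin{proof}
Since $P_r(r,0)=1$, it suffices to show that the two sides are proportional as
functions of $a$. We work with functions $F(u)$ on $\Z$ whose support is bounded
below, and with the operators
\begin{align*}
(JF)(u)&=\frac{F(u+1)+F(u-1)}{\br u},\\
(D_vF)(u)&=\frac{\br{u+1-v}F(u+1)-\br{u-1+v}F(u-1)}{\br u}.
\end{align*}
Each $D_v$ is injective on these functions.

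\medskip
{\sc Step 1.} {\it We have $JD_{v+1}=D_vJ$, and $T:=D_0J$ is given by
$(TF)(u)=(F(u+2)-F(u-2))/\br u$.} In $(JD_{v+1}F-D_vJF)(u)$, the terms with
$F(u\pm2)$ cancel. The coefficient of $F(u)/\br u$ is
$$
\frac{\br{u-1-v}+\br{u-1+v}}{\br{u-1}}-\frac{\br{u+1+v}+\br{u+1-v}}{\br{u+1}}
=\br v-\br v=0.
$$
The formula for $T$ is immediate.

From now on, a sequence with superscript $x$ is viewed as a function of
$u=2(x+k+1)$, and is extended by zero to odd $u$. In this way every $T_x$
becomes~$T$. Put $m=2r+1-\ep$ and $F=B_0^{m-1}$. Then $g_r^{-\ep}=T^rF$.

\medskip
{\sc Step 2.} {\it The function $D_m\cdots D_2D_1F$ is a non-zero function
supported at the single point $u=m$.} The operator $D_1$ acts by
$(D_1F)(u)=F(u+1)-F(u-1)$. Let
$$
(\partial F)(u)=\frac{F(u+1)-F(u-1)}{[u+1]-[u-1]}=\frac{F(u+1)-F(u-1)}{\br u}
$$
be the Askey--Wilson divided difference \cite{AW}. It lowers the degree of
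polynomials in $[u]$. Let $G_v$ be multiplication by
$\br{u-v+2}\br{u-v+4}\cdots\br{u+v-2}$, so that $G_1$ is the identity. One checks
at once that $D_vG_v=G_{v+1}\partial$ for $v\ge1$. Hence
$D_m\cdots D_1=G_{m+1}\partial^m$.

By \eqref{eq:B}, for even $u\ge2m$ we have
$$
F(u)=\frac1{[m-1]!}\prod_{p=1}^{m-1}\big([u]-[2p]\big).
$$
The same formula holds for $u=2,4,\dots,2m-2$, where both sides vanish. The
value $(\partial^mF)(u)$ involves only $F(u-m),F(u-m+2),\dots,F(u+m)$. It is
therefore zero if $u-m$ is odd or if $u<m$. It is also zero if $u\ge m+2$,
because the product has degree $m-1$ in $[u]$. For $u=m$ only the term with
$F(2m)\ne0$ contributes.

\medskip
{\sc Step 3.} {\it The recurrence for paths.} For $\ep\le b\le r$, define $w_b$
by
$$
P_r(a,b)=\pi_{a-b+1}\,w_b(2a+2-\ep),
$$
and let $w_b$ vanish on the other parity class. For $\ep\le b<r$, classification
by the last step gives
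\begin{multline*}
P_r(a,b)=\br{2a+2b+1-2\ep}P_r(a-1,b)\\
+P_r(a,b+1)+\br{2a-2b-1}P_r(a-1,b+1).
\end{multline*}
We divide by $\pi_{a-b}$ and put $u=2a+1-\ep$. The result is
\begin{equation}\label{eq:w}
D_{2b+1-\ep}\,w_b=Jw_{b+1}.
\end{equation}
In the same way, $D_mw_r$ is non-zero and supported at $u=m$. For $\ep=1$, the
last step of a path gives $P_r(a,0)=\pi_a\br{2a}\,(Jw_1)(2a)$. So, in both cases,
$P_r(a,0)$ equals $\Gamma_\ep(a)\,(J^\ep w_\ep)(2a+2-2\ep)$.

\medskip
{\sc Step 4.} {\it Solution of the recurrence.} Put
$\widetilde w_b=J^{r-b}D_{r+b-\ep}\cdots D_2D_1F$. By Step~1 we have
$D_vJ^p=J^pD_{v+p}$, and so the $\widetilde w_b$ satisfy \eqref{eq:w}. By Step~2,
$D_m\widetilde w_r$ is a non-zero multiple of $D_mw_r$. Since the $D_v$ are
injective, $w_b$ is a multiple of $\widetilde w_b$, with a factor independent of
$b$. Finally, $JD_p\cdots D_1=D_{p-1}\cdots D_1T$ by Step~1. Hence
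$$
J^\ep\widetilde w_\ep=J^rD_r\cdots D_1F=T^rF=g_r^{-\ep}.
$$
The point $u=2a+2-2\ep$ corresponds to $k=a$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:til}]
Let $S=S(n,\ell)$. For $\ep=0$, Equation~\eqref{eq:LGV} and
Lemmas~\ref{lem:g} and~\ref{lem:paths} give
$$
Z_0(n,\ell)=\Gamma_0(S)\,\Delta(V_n^0;S).
$$
By \eqref{eq:fS} and \eqref{eq:Delta}, the box $u$ contributes the factor
$$
\frac{[2m-1]\,[2m]\,\br{2m}\,\br{2m+1}}{[h(u)]\,[2n+2m]},\qquad m=n+c(u).
$$

For $\ep=1$, observe that $g_0^{-1}(k)=0$ for $k>0$, and that
$\{0\}\cup(S+1)$ is the set $S'=S(n+1,\ell)$. Hence
$$
Z_1(n,\ell)=\Gamma_1(S')\,\Delta(V_{n+1}^{-1};S').
$$
Now the box $u$, still with $m=n+c(u)$, contributes
$$
\frac{\br{2m+1}\br{2m+2}}{\br{2m}}\cdot
\frac{[2m]\,[2m+1]\,\br{2m}}{[h(u)]\,[2n+2m+2]}.
$$
In both cases this is the factor in \eqref{eq:hook}.

It remains to derive \eqref{eq:AT}. Here $\gamma_0(k)=1$, and \eqref{eq:cons}
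for $x=0$ equals $2\prod_j\pi_{2j+1}\br j!/(\pi_{j+1}\br{2j}!)$. We divide the
value in Corollary~\ref{cor:DF} by this, and multiply by
$\Gamma_0(S)=\prod_j\pi_{2j+2}/\pi_{j+1}$. The result is \eqref{eq:AT}.
\end{proof}

\section{A variation on the theme}\label{sec:var}

We turn to the case $l=4$ of \eqref{eq:KKS}, which was evaluated in
\cite[Th.~15]{KKS}:
\begin{multline}\label{eq:four1}
\det_{0\le i,j\le n-1}\left(4^i\binom{x+i+2j+1}{2j+1}+\binom{x-i+2j+1}{2j+1}\right)\\
=2\cdot6^{\binom n2}\prod_{i=1}^n\bigg(\frac{(i-1)!}{(2i-1)!}
\prod_{m=3i-2}^{n+2i-2}(x+m)\bigg).
\end{multline}
Here we replace Taylor coefficients by values along an arithmetic progression,
an idea that we take from Kuperberg's treatment of alternating sign matrices
\cite{Ku}. Let $q=e^{\sqrt{-1}\,\theta}$, with $\theta/\pi$ real and irrational,
so that $[a]=\sin a\theta/\sin\theta$ and $\br a=2\cos a\theta$. Put
$\phi(a)=2\sin(\frac\pi6+a\theta)$.

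\begin{theorem}\label{thm:four}
Let $n\ge1$ and $y_i=\frac{x+n}2+i-1$. Then, as rational functions of $q^{x/2}$,
\begin{multline}\label{eq:four}
\det_{1\le i,j\le n}\left(\prod_{m=1}^j\frac{\phi(m+y_i-\frac12)}{\phi(m-y_i-\frac12)}
-\prod_{m=1}^j\frac{\phi(-m-y_i+\frac12)}{\phi(-m+y_i+\frac12)}\right)\\
=3^{n/2}(2\sin\theta)^{n^2}\prod_{i=1}^n
\frac{[x+3i-2]_{n-i+1}\prod_{p=1}^{i-1}[3p]\,
\prod_{p=i}^{3i-n-2}\br{\frac{x+n-1}2-p}}
{\prod_{p=1-i}^{i-1}\big(\br{x+n-1+2p}-1\big)}.
\end{multline}
\end{theorem}

\begin{proof}
We write $\s(a)=2\sin a\theta$ and $L=x+n$. At first let $x$ be a positive
integer, and define
$$
E_L(t)=\prod_{m=0}^{L-1}2\sin\big(t+(m-\tfrac{L-1}2)\theta\big),\qquad
O_jf=f(\tfrac\pi6+j\theta)-f(\tfrac\pi6-j\theta).
$$
The $(i,j)$-entry in \eqref{eq:four} is $O_jE_{L+2i-2}/E_{L+2i-2}(\frac\pi6)$.
Let $R(L)=\det(O_jE_{L+2i-2})$.

\medskip
{\sc Step 1.} {\it Two operators with the same image.} Put
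$$
(\Theta_\gamma f)(t)=2\sin(3t+\gamma\theta)f(t+\tfrac\theta2)
-2\sin(3t-\gamma\theta)f(t-\tfrac\theta2).
$$
We have $E_L(t\pm\frac\theta2)=2\sin(t\pm\frac{L\theta}2)E_{L-1}(t)$ and
$E_{L+1}(t)=(\br L-2\cos2t)E_{L-1}(t)$. The addition formulas then give
$$
\Theta_\gamma E_L=2\sin2t\,\big(\s(\gamma+\tfrac{3L}2)E_{L-1}
-\s(\gamma+\tfrac L2)E_{L+1}\big).
$$
Let $e_i=2\sin2t\,E_{L+2i-1}$ for $1\le i\le n$. For $\gamma=-\frac{3L}2$, the
functions $E_{L+2i-2}$, $1\le i\le n$, are mapped into the span of the $e_i$, by a
triangular matrix with diagonal entries $\s(L-i+1)$. For $\gamma=-\frac L2-n$,
the same is true of the functions $E_{L+2i}$, with diagonal entries
$\s(L+3i-n)$. On the other hand, with $v=j-\frac12$,
$$
(\Theta_\gamma f)(\tfrac\pi6+v\theta)+(\Theta_\gamma f)(\tfrac\pi6-v\theta)
=\br{3v+\gamma}\,O_jf-\br{3v-\gamma}\,O_{j-1}f,
$$
and $O_0f=0$. Thus we can compute
$\det\big(e_i(\frac\pi6+(j-\frac12)\theta)+e_i(\frac\pi6-(j-\frac12)\theta)\big)$
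in two ways, and we obtain
\begin{equation}\label{eq:R}
R(L)\prod_{i=1}^n\frac{\br{\frac32(L+1-2i)}}{\s(L-i+1)}
=R(L+2)\prod_{i=1}^n\frac{\br{\frac12(L+2n+3-6i)}}{\s(L+3i-n)}.
\end{equation}

\medskip
{\sc Step 2.} {\it The two sides of \eqref{eq:four} have a constant quotient.} We
have $E_{L+2}(\frac\pi6)=(\br{L+1}-1)E_L(\frac\pi6)$ and
$\br{\frac32a}=\br{\frac12a}(\br a-1)$. So, by \eqref{eq:R}, the replacement
$x\mapsto x+2$ multiplies the left-hand side of \eqref{eq:four} by
$$
\prod_{i=1}^n\frac{[x+3i]}{[x+i]}\cdot
\frac{\br{\frac12(L+1-2i)}}{\br{\frac12(L+2n+3-6i)}}\cdot
\frac{\br{L+1-2i}-1}{\br{L+2i-1}-1}.
$$
The right-hand side is multiplied by the same factor. The quotient of the two
sides is therefore a rational function of $q^{x/2}$ that is invariant under
$q^{x/2}\mapsto q\cdot q^{x/2}$. Since $q$ is not a root of unity, it is
constant.

\medskip
{\sc Step 3.} {\it The constant is $1$.} Let $\tau=\pi/(3\theta)$ and
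$L=\tau+1+\delta$, and let $\delta\to0$. The second product in the
$(i,j)$-entry stays bounded. The first product is
$$
\prod_{m=1}^j\frac{\s(\tau+m+i-1+\frac\delta2)}{\s(m-i-\frac\delta2)},
$$
which has a simple pole if $j\ge i$, and no pole otherwise. Hence
$\s(\frac\delta2)^n$ times the determinant tends to
\begin{equation}\label{eq:res}
\prod_{i=1}^n(-1)^i\,\frac{\prod_{p=i}^{2i-1}\s(\tau+p)}{\prod_{p=1}^{i-1}\s(p)}.
\end{equation}
On the right-hand side of \eqref{eq:four}, the factor $(2\sin\theta)^{n^2}$ turns
each $[a]$ into $\s(a)$. Since $\br{\frac\tau2-p}=\s(\tau+p)$, the $i$-th
numerator tends to
$$
\prod_{p=3i-n-1}^{2i-1}\s(\tau+p)\,\prod_{p=1}^{i-1}\s(3p)\,
\prod_{p=i}^{3i-n-2}\s(\tau+p)
=\prod_{p=i}^{2i-1}\s(\tau+p)\,\prod_{p=1}^{i-1}\s(3p).
$$
For the denominator we use
$\br{\tau+\delta+2p}-1=-\s(p+\frac\delta2)\s(\tau+p+\frac\delta2)$, together with
$\s(\tau)=\sqrt3$ and $\s(\tau+p)\s(\tau-p)=\s(3p)/\s(p)$. We find that the
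$i$-th denominator is asymptotic to
$(-1)^i\sqrt3\,\s(\frac\delta2)\prod_{p=1}^{i-1}\s(p)\s(3p)$. Thus the right-hand
side also leads to \eqref{eq:res}.
\end{proof}

\begin{remark}
Identity \eqref{eq:four1} is the limit $\theta\to0$ of \eqref{eq:four}. Let $x$
be a positive integer and $X=2\sin(\frac\pi6+t)$. Let $\Omega$ be the
determinant of the coefficients of $t,t^3,\dots,t^{2n-1}$ in
$X^L,X^{L+2},\dots,X^{L+2n-2}$. By the Cauchy--Binet formula, the left-hand side
of \eqref{eq:four} is asymptotic to
$2^n\theta^{n^2}\,\Omega\prod_{j=1}^n(2j-1)!$.

Row $i$ in \eqref{eq:four1} consists of the coefficients of odd powers of $z$ in
$w^{-x-1}(4^iw^{-i}+w^i)$, where $w=1-z$. By row operations, the determinant is
twice the one for the functions $w^{-x-1}(w+4/w-4)^i$. Substitute
$z=\sqrt3\tan t$. Then $w+4/w-4=2X^2/(3-X^2)$ and $3-X^2=2w\cos^2t$. So these
functions become $X^{L+2i}\big(\frac12(3-X^2)\big)^{n-1-i}$, multiplied by a
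common even series in $t$ with constant term~$1$. The determinant in
\eqref{eq:four1} is therefore $2(\frac32)^{\binom n2}3^{-n^2/2}\,\Omega$.
Inserting the value of $\Omega$ given by the right-hand side of \eqref{eq:four},
we obtain \eqref{eq:four1}.
\end{remark}

\section{Open questions}\label{sec:open}

We have found $q$-analogues of Di Francesco's determinant and of the three
families \eqref{eq:KKS}, and a $q$-enumeration of the domino tilings that belong
to the case $l=2$. Several problems remain.

The evaluations in \cite[Secs.~7 and 10]{KKS} involve $3j$ and $4j$. The
principle of Section~\ref{sec:comp} makes sense for operators of any step, but
we do not know suitable operators in these cases. For $l=4$, one would like a
$q$-analogue whose entries tend to those of \eqref{eq:four1}. One may also ask
for an elliptic extension of Theorem~\ref{thm:til}, in the spirit of
\cite{BGR,Sch}.

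Finally, at $q=1$ the product \eqref{eq:AT} counts twenty-vertex configurations,
up to a power of~$2$. It would be interesting to find weights on these
configurations, or on the arrowed Gelfand--Tsetlin patterns of \cite{FSA}, whose
generating function is \eqref{eq:AT} for every~$q$.

\end{document}
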